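\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\i}{\mathrm{i}}
\begin{document}
\title[Inserting increasing runs into a Plancherel tableau]{Inserting increasing runs into a Plancherel tableau is asymptotically deterministic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the tableau that the RSK algorithm builds from $n$ random letters, and insert into $P$ an increasing run of about $a\sqrt n$ further random letters, $0<a<1$. Given only the shape of $P$, the new shape has entropy of order $\sqrt n$ and cannot be predicted up to $o(\sqrt n)$ boxes. We show that given $P$ it can: all equidistributed runs add the same boxes, up to a vanishing fraction, and lead to almost the same tableau. The error stays $o(\sqrt n)$ when $n^{1/20-\eps}$ random runs are inserted. Likewise, the RSK shape of a matrix of geometric random variables with about $m$ rows and columns changes by only $o(m)$ boxes when its last $m^{1/10-\eps}$ rows are resampled, even from another distribution with the same mean. The proofs combine an exchange inequality for Greene's invariants with a Fredholm determinant and an exact average of contents.
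\end{abstract}
\maketitle

\section{Introduction}
A partition $\lambda=(\lambda_1,\lambda_2,\ldots)$ is not distinguished from its Young diagram. Its conjugate is $\lambda'$, the box in row $i$ and column $j$ has content $j-i$, and $|\lambda\triangle\mu|$ counts the boxes that belong to exactly one of $\lambda$ and $\mu$. A \emph{word} is a finite sequence of letters from $(0,1]$, and a \emph{run} is a weakly increasing word. By row insertion the RSK algorithm turns a word $w$ into a tableau $P(w)$ of shape $\sh(w)$, see \cite{Rom15}. If $u$ consists of $n$ independent uniform letters, then $\sh(u)$ has the Plancherel distribution $f_\lambda^2/n!$, where $f_\lambda$ counts standard tableaux of shape $\lambda$.

On a large scale $\sh(u)$ is deterministic. On the scale of single boxes its boundary is random, and is described by the discrete sine process \cite{BOO00}. The amount of this randomness is the subject of the almost equipartition property, conjectured in \cite{VeKe85} and proved in \cite{Buf12}. The entropy of $\sh(u)$ is asymptotic to $1.877\ldots\sqrt n$, with a constant that Schachinger \cite{Sch23} made explicit.

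When further random letters or runs are inserted, the shapes form a Markov chain. Chains of this kind are the usual tool for studying the algorithm, as in the discussion of the number of bumping steps in \cite[sec.\,6]{Sch23} and in the central limit theorem for that number in \cite{Ful26}. The algorithm, however, works on the tableau and not on its shape. So we may ask where the fine structure of the new shape comes from. Is it supplied by the new letters, or is it already written in the old tableau?

For runs it is written in the tableau. Fix $0<a<1$, and let $v,v'$ range over all concatenations of $T$ runs, each of which has $a\sqrt n\,|I|$ letters in every interval $I$, up to an error $D$. We prove that
\begin{equation}\label{e:intro}
\EE\sup_{v,v'}|\sh(uv)\triangle\sh(uv')|=\Oh\big(T^{5/4}D^{1/4}n^{3/8}\big)
\end{equation}
for $n^{1/4}\log n\le D\le\sqrt n$. The threshold to compare with is $\sqrt n$, the order of the length of the boundary. Changing $o(\sqrt n)$ boxes leaves all but a vanishing fraction of the local patterns of the boundary in place. For a single run, \eqref{e:intro} is $o(\sqrt n)$ as soon as $D=o(\sqrt n)$, so macroscopic information on the run determines the microscopic outcome. Random runs have $D=n^{1/4}\log n$. Up to $n^{1/20-\eps}$ of them may therefore be replaced by arithmetic progressions, or by equidistributed runs chosen by an adversary who knows $u$, without a visible effect. In contrast, no function of $\sh(u)$ predicts the effect of even one random run to this precision.

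The closest earlier results known to us concern one inserted letter. Romik and \'Sniady showed that the macroscopic position of the new box, and the macroscopic bumping route, depend only on that letter \cite{RoS15,RoS16}. Marciniak and \'Sniady \cite{MaS23} studied the fluctuations of this position, which have order $n^{1/4}$. Worst case bounds on the sensitivity of the shape were given by Bhatnagar and Linial \cite{BhL12}. None of these results identifies individual boxes. At the edge of the diagram there are related phenomena, namely slow decorrelation \cite{CFP12} and the construction of the Airy sheet from the Airy line ensemble \cite{DOV22}. Loss of memory in a long series of queues \cite{MoP95} is similar in spirit. Our theorem may be read as a counterpart of these for the bulk of the diagram.

Several of our tools are borrowed. Unions of monotone subsequences are encoded by height functions, as in \cite{Sjo23}. The exchange inequality for them is an instance of discrete convexity \cite{Mur03}, used as in \cite{Top78}. Comparing exit points for two nearby densities is a standard device for a single last passage path, see \cite{CaG06}. Here we apply it to order $\sqrt n$ paths at once, and we control the interaction of the exiting paths by an exact average of contents. The argument needs the new letters to come in sorted runs. We do not prove the corresponding statement for unsorted letters, see section~6.

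Here is the plan. Section~2 is deterministic and expresses $\sh(uv)$ through an optimization problem at the junction of $u$ and $v$. In section~3 we solve this problem approximately for random $u$. Section~4 contains the proof of \eqref{e:intro}, its extension to whole tableaux, and the version for random matrices. In section~5 we show how little the shape alone predicts. Three computations are deferred to the appendix.

\section{Greene's theorem with prescribed exits}
For a word $w$ of shape $\lambda$ and real $x$ let
$$K_x(w):=\#\{i\ge1:\lambda_i-i>x\},\qquad \Phi_x(w):=\sum_{i\ge1}(\lambda_i-i-x)_+.$$
Adding a box of content $c$ raises $K_x$ by one for $c-1\le x<c$, and changes nothing else. Therefore
\begin{equation}\label{e:dist}
|\sh(w)\triangle\sh(w')|=\int_{\mathbb R}|K_x(w)-K_x(w')|\,dx.
\end{equation}
With the convex function $\chi_x(k):=\sum_{i=1}^k(i+x)$ we have
$$\Phi_x(w)=\max_{k\ge0}\big(\lambda_1+\cdots+\lambda_k-\chi_x(k)\big).$$
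If $x\notin\mathbb Z$, the only maximizer is $k=K_x(w)$.

Greene's theorem \cite{Gre74} says that $\lambda_1+\cdots+\lambda_k$ is the largest size of a union of $k$ weakly increasing subsequences of $w$. We restate it. A \emph{$k$-profile} of $w=w_1\ldots w_\ell$ is a function
$$H:\{0,\ldots,\ell\}\times[0,1]\to\{0,\ldots,k\}$$
that is nonincreasing in the first variable, and nondecreasing and right continuous in the second. Its \emph{score} is
$$\sigma(H):=\sum_{i=1}^\ell\min\big(1,\,H(i-1,w_i)-H(i,w_i-)\big).$$
Then $\lambda_1+\cdots+\lambda_k$ is the largest score of a $k$-profile. Indeed, given $k$ subsequences, let $H(i,y)$ count those that have no letter exceeding $y$ in positions $1,\ldots,i$. Every letter of their union then scores. Conversely, for each $j\le k$ the positions $i$ with $H(i-1,w_i)\ge j>H(i,w_i-)$ carry a weakly increasing subsequence, and these subsequences cover all scoring letters.

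Now fix a word $u$, of length $|u|$. An \emph{exit function} is a nondecreasing right continuous function $h:[0,1]\to\{0,1,2,\ldots\}$. We call $(k,H,h)$ \emph{admissible} if $H$ is a $k$-profile of $u$ and $h\le H(|u|,\cdot)$. Its \emph{value} is $\sigma(H)-\chi_x(k)$. The \emph{cost} of $h$ is
$$\kappa_x(h):=\Phi_x(u)-\max\{\sigma(H)-\chi_x(k):(k,H,h)\text{ admissible}\}.$$
This is the price for requiring, for every $y$, that $h(y)$ of the subsequences end at or below $y$. It is nondecreasing in $h$, and $\kappa_x(0)=0$.

For a second word $v$ let $g_v(h)$ be the largest score of a profile $H$ of $v$ with $H(0,\cdot)\le h$. Cutting and gluing profiles at the junction gives
\begin{equation}\label{e:cut}
N_x(v):=\Phi_x(uv)-\Phi_x(u)=\max_h\big(g_v(h)-\kappa_x(h)\big).
\end{equation}
Moreover, if $x\notin\mathbb Z$, every admissible triple that maximizes its value plus $g_v(h)$ has $k=K_x(uv)$. We call the boxes of $\sh(uv)/\sh(u)$ \emph{new}. For integer $x$, $N_x(v)$ is the number of new boxes of content larger than $x$, and between integers it is linear in $x$.

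\begin{lem}\label{l:exch}
Let $(k,H,h)$ and $(k',H',h')$ be admissible, and let $\nu\ge0$ be an integer. Then the triples
\begin{gather*}
\big(k'\wedge(k+\nu),\ H'\wedge(H+\nu),\ h'\wedge(h+\nu)\big),\\
\big((k'-\nu)\vee k,\ (H'-\nu)\vee H,\ (h'-\nu)\vee h\big)
\end{gather*}
are admissible, and the sum of their values is at least the sum of the two original values.
\end{lem}
\begin{proof}
Admissibility is clear. For pairs $(r,s)$ and $(r',s')$, the differences $r\wedge r'-s\wedge s'$ and $r\vee r'-s\vee s'$ lie between $r-s$ and $r'-s'$ and have the same sum. Each term of the score is a concave function of such a difference, and is unaffected by adding a constant to the profile. Hence the sum of the scores does not decrease. The two new first coordinates lie between $k$ and $k'$ and have sum $k+k'$. By convexity the sum of the terms $\chi_x$ does not increase.
\end{proof}

\begin{lem}\label{l:comp}
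\textup{(a)} We have $\kappa_x(h)\ge\sum_{j\ge1}\kappa_x(\one_{\{h\ge j\}})$.

\textup{(b)} Let $x\notin\mathbb Z$. Suppose that $(k,H,h)$ maximizes its value plus $g_v(h)$, and that $(k',H',h')$ maximizes its value plus $g(h')$, where $g$ is any function on exit functions with values in $[-\infty,\infty)$ and a finite maximum is attained. If $h'\le h+\nu$ for an integer $\nu\ge0$, then $k'\le K_x(uv)+\nu$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:exch} with $\nu=1$ to optimal triples for the exit functions $0$ and $h$. This yields $\kappa_x(h)\ge\kappa_x(h\wedge1)+\kappa_x((h-1)_+)$, and (a) follows by induction.

In (b) the two triples of Lemma~\ref{l:exch} have exit functions $h'$ and $h$. Neither can beat the respective maximizer, so both are maximizers. Hence $(k'-\nu)\vee k=K_x(uv)$.
\end{proof}

Let $m$ be a scale parameter. A run is \emph{$(a,D)$-regular} if the number of its letters in every interval $I\subset[0,1]$ differs from $am|I|$ by at most $D$. We write $\VV(a,T,D)$ for the set of concatenations of $T$ such runs.

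\begin{lem}\label{l:runs}
Let $v\in\VV(a,T,D)$. Then $g_v(h)\le am\int_0^1(h\wedge T)+T^2D$ for every $h$, and $g_v(h)\ge am\int_0^1h-TD$ for $h\le T$.
\end{lem}
\begin{proof}
Let $H$ be a profile of $v$ with $H_0:=H(0,\cdot)\le h$, and let $H_l$ be its section after the $l$th run. Every scoring letter of the $l$th run lies in
$$E_l:=\{y:h(y)\ge T\ \text{ or }\ H_{l-1}(y)>H_l(y-)\}.$$
On $\{h<T\}$ the function $H_{l-1}$ takes at most $T-1$ positive values, and $E_l$ meets each of the corresponding intervals in an initial segment. So $E_l$ consists of at most $T$ intervals. Also $\sum_l\one_{E_l}\le h\wedge T$ outside a finite set. This proves the upper bound.

For the lower bound put $H(0,\cdot)=h$, and
$$H(i,y):=h(y)\wedge\big(T-l+\one_{\{y\ge v_i\}}\big)$$
if position $i$ belongs to the $l$th run. This is a profile, and all letters of the $l$th run that lie in the interval $\{h\ge T-l+1\}$ score.
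\end{proof}

We are thus led to the following quantities, which depend on $u$ only:
$$F^T_x(a):=\max_{h\le T}\Big(am\int_0^1h-\kappa_x(h)\Big),\qquad e_x(a):=TF^1_x(a)-F^T_x(a).$$
The maximum is attained. Indeed, nothing is lost by moving all jumps in the second variable down to the nearest letter of $u$, or to $0$, and then only finitely many $h$ remain. By Lemma~\ref{l:comp}(a) the \emph{defect} $e_x(a)$ is nonnegative. By \eqref{e:cut} and Lemma~\ref{l:runs},
\begin{equation}\label{e:ideal}
|N_x(v)-F^T_x(a)|\le T^2D\qquad\text{for all }v\in\VV(a,T,D).
\end{equation}

\section{The boxes contributed by random runs}
We treat two models for $u$ side by side.
\begin{itemize}
\item[(P)] The word $u$ consists of $n$ independent uniform letters, and $m=\sqrt n$.
\item[(G)] We fix $0<q<1$ and take an $m\times m$ matrix of independent entries, equal to $k\ge0$ with probability $(1-q^2)q^{2k}$. Each row is read as a run, an entry $k$ in column $j$ giving $k$ letters $j/m$, and $u$ is the concatenation of these runs. Then $\sh(u)$ is the RSK shape of the matrix.
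\end{itemize}
A \emph{random run} with parameter $b\in[0,1)$ is independent of $u$. In (P) it lists the points of a Poisson process of intensity $bm$. In (G) it is a further row, with independent geometric entries of ratio $bq$. Its density $a$, and two functions that we shall need, are as follows:
$$\begin{array}{c|ccc}
&a&\HH(z)&\xi(\theta)\\ \hline
\text{(P)}&b&e^{mz}&2\cos\theta\\[1mm]
\text{(G)}&\dfrac{bq}{1-bq}&(1-qz)^{-m}&2\Re\dfrac{qe^{\i\theta}}{1-qe^{\i\theta}}
\end{array}$$
We fix $\bar b<1$, with corresponding density $\bar a$, and assume $a\le\bar a$ throughout. Constants depend only on $\bar b$ and $q$, and $m$ is large. We say that an event is \emph{almost certain} if it fails with probability $\Oh(m^{-A})$ for every $A$.

Put $D_0:=\sqrt m\log m$. By Chernoff's bound a random run is almost certainly $(a,D_0)$-regular. Union bounds over subsequences in (P), and over lattice paths in (G), show that almost certainly the first row and first column of $\sh(u)$ have length $\Oh(m)$. A word in $\VV(a,T,D)$ has no weakly increasing subsequence longer than $am+TD$, and no decreasing one longer than $T$. We may therefore fix an integer $L=\Oh(m)$, exceeding $m\max|\xi|$, with the following property. Almost certainly, for all $v\in\VV(a,T,D_0)$ with $TD_0\le m$, all new boxes have contents in $(-L,L]$.

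Let $\rho$ be the specialization of symmetric functions with $\sum_kh_k(\rho)z^k=\HH(z)$. In (P), give $u$ for the moment a Poisson length with mean $m^2$. If $v$ consists of $T$ independent random runs, RSK gives the Schur process \cite{Joh00,OkR03}
\begin{equation}\label{e:schur}
\PP\big(\sh(u)=\lambda,\ \sh(uv)=\mu\big)\ \propto\ s_\lambda(\rho)\,s_{\mu/\lambda}(\underbrace{b,\ldots,b}_{T})\,s_\mu(\rho).
\end{equation}
Define
$$\Psi(y,a):=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{be^{\i\theta}}{1-be^{\i\theta}}\,\big(\xi(\theta)-y\big)_+\,d\theta.$$
This function is real and Lipschitz in $y$. In both models $\xi$ is even and decreasing on $[0,\pi]$. We show in the appendix that, for $0\le\phi\le\pi$ and some $c_1>0$,
\begin{equation}\label{e:psi}
\begin{gathered}
\Psi(\xi(\phi),a)=\Oh(\phi^3),\qquad \Psi(\xi(\phi),a)=a+\Oh\big((\pi-\phi)^3\big),\\
\partial_a^2\Psi(\xi(\phi),a)\ge c_1\min(\phi,\pi-\phi)^3.
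\end{gathered}
\end{equation}

\begin{lem}\label{l:lln}
For each $a\le\bar a$, almost certainly $F^1_x(a)=m\Psi(x/m,a)+\Oh(D_0)$ holds for all $|x|\le L$.
\end{lem}
\begin{proof}
In (P) we may work with the Poisson length, since it equals $n$ with probability of order $1/m$. Let $w$ be one random run, let $x\in[-L,L]$ be an integer, and let $Y$ be the number of boxes of $\sh(uw)/\sh(u)$ with content in $J:=(x,L]$.

Identify $\ell^2(\mathbb Z)$, with basis $(e_j)$, with $L^2$ of the unit circle, so that the shift $Se_j=e_{j+1}$ is multiplication by $z$. Let $\Pi_-$ project onto the span of the $e_j$ with $j<0$. Let $U$ be multiplication by $\HH/\overline{\HH}$, which is unitary, and put
$$\Pi:=U\Pi_-U^*,\qquad B_t:=\big(1-be^{t\one_J}S\big)^{-1}.$$
For small real $t$ we prove in the appendix that
\begin{gather}
\EE e^{tY}=\det\big(1+b(e^t-1)\one_JSB_t\Pi\big),\label{e:det}\\
\tr\big(b\,\one_JSB_0\Pi\big)=m\Psi(x/m,a)+\Oh(\sqrt m).\label{e:trace}
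\end{gather}
The operator added to $1$ in \eqref{e:det} has rank at most $2L$ and norm $\Oh(|t|)$, and $\|B_t-B_0\|=\Oh(|t|)$. Hence
$$\log\EE e^{tY}=t\tr(b\,\one_JSB_0\Pi)+\Oh(t^2m).$$
Taking $t$ to be a small multiple of $\pm D_0/m$, we find that $Y=m\Psi(x/m,a)+\Oh(D_0)$ almost certainly. Also $Y=N_x(w)$ and $w$ is $(a,D_0)$-regular, almost certainly. A union bound over $x$, linear interpolation, and \eqref{e:ideal} with $T=1$ finish the proof.
\end{proof}

For many runs the same method would meet operators of exponentially large norm. We avoid them by bounding the defect on average. This is possible because the mean of the sum $\ct(\lambda)$ of the contents of $\lambda$ is known exactly.

\begin{lem}\label{l:defect}
If $TD_0\le m$, then $\EE\int_{-L}^Le_x(a)\,dx=\Oh(T^2D_0m)$.
\end{lem}
\begin{proof}
In terms of power sums $p_k$, the Schur function $s_\lambda$ is an eigenfunction of
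$$\frac12\sum_{i,j\ge1}\Big(ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}+(i+j)\,p_ip_j\frac{\partial}{\partial p_{i+j}}\Big)$$
with eigenvalue $\ct(\lambda)$, see \cite{Gou94}. Apply this operator to Cauchy's identity. Under weights proportional to $s_\lambda(p)s_\lambda(p')$ we get
$$\EE\ct(\lambda)=\frac12\sum_{i,j\ge1}\big(p_{i+j}p'_ip'_j+p_ip_jp'_{i+j}\big).$$
Let $v$ consist of $T$ random runs. By \eqref{e:schur}, the law of $\sh(uv)$ has this form with $p_k=p_k(\rho)+Tb^k$ and $p'_k=p_k(\rho)$. So $\EE\ct(\sh(uv))$ is a polynomial in $T$ of degree at most two, with a nonnegative coefficient of $T^2$.

In (P) this polynomial is $\frac12Tb^2m^2$. Changing the mean of the Poisson length of $u$ changes only $p_1$, and so does not change the polynomial. The same formula therefore holds for every fixed length. In both models we obtain, for a single random run $w$,
\begin{equation}\label{e:cont}
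\EE\big[\ct(\sh(uv))-\ct(\sh(u))\big]\ge T\,\EE\big[\ct(\sh(uw))-\ct(\sh(u))\big].
\end{equation}

Almost certainly all new boxes have contents in $(-L,L]$, and then
$$\int_{-L}^LN_x(v)\,dx=\ct(\sh(uv))-\ct(\sh(u))+(L-\tfrac12)|v|,$$
and likewise for $w$. All variables involved have polynomially bounded second moments, so the exceptional events contribute $\Oh(1)$ to expectations. Since $\EE|v|=T\,\EE|w|$, inequality \eqref{e:cont} gives
$$\EE\int_{-L}^L\big(TN_x(w)-N_x(v)\big)\,dx\le\Oh(1).$$
By \eqref{e:ideal}, the integrand is almost certainly at least $e_x(a)-2T^2D_0$ for all $x$. The claim follows.
\end{proof}

\section{The effect of inserting equidistributed runs}
We can now prove the main result. In model (P) it contains \eqref{e:intro}.

\begin{thm}\label{t:main}\textup{(The new shape is determined by the old tableau)}
In both models, uniformly for $0\le a\le\bar a$, $T\ge1$ and $\sqrt m\log m\le D\le m$, we have
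$$\EE\sup_{v,v'\in\VV(a,T,D)}|\sh(uv)\triangle\sh(uv')|=\Oh\big(T^{5/4}D^{1/4}m^{3/4}\big).$$
\end{thm}
\begin{proof}
Put $\delta:=(TD/m)^{1/4}$, so that the claimed bound is $\Oh(T\delta m)$. The distance never exceeds $|v|+|v'|\le2T(am+D)$. We may therefore assume that $\delta$ is smaller than a suitable constant and that $a>2\delta$. For the same reason we may restrict to the almost certain event that the conclusion of Lemma~\ref{l:lln} holds for the three densities $a$, $a-\delta$ and $a^-:=a-2\delta$.

Let $\alpha_0:=m\xi(\pi-\delta^{1/3})$ and $\beta:=m\xi(\delta^{1/3})$. By \eqref{e:psi}, and because $D_0\le\delta^4m$, there is $c_2>0$ such that
\begin{equation}\label{e:gamma}
F^1_x(a)-2F^1_x(a-\delta)+F^1_x(a^-)\ge\Gamma:=c_2\delta^3m\qquad(\alpha_0\le x\le\beta).
\end{equation}
For each $x$ choose an admissible triple $(k^-_x,H^-,h^-)$ that maximizes its value plus $a^-m\int h^-$, subject to $h^-\le T$. This choice depends on $u$ only. We shall show that $K_x(uv)$ is close to $k_x^-$ for every $v\in\VV(a,T,D)$.

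\emph{Step 1: a lower bound for $K_x(uv)$.} Let $x\in[\alpha_0,\beta]$ be a noninteger, and let $h$ be a maximizer in \eqref{e:cut}. For a set $I$ that is empty or of the form $[t,1]$, define its slack
$$\eta_a(I):=F^1_x(a)-am|I|+\kappa_x(\one_I)\ge0.$$
For $1\le j\le T$ put $I_j:=\{h\ge j\}$ and $I_j^-:=\{h^-\ge j\}$. By Lemmas~\ref{l:comp}(a) and~\ref{l:runs},
$$N_x(v)\le\sum_{j\le T}\big(am|I_j|-\kappa_x(\one_{I_j})\big)+T^2D,$$
while $N_x(v)\ge TF^1_x(a)-e_x(a)-T^2D$ by \eqref{e:ideal}. The same comparison applies to $h^-$, without error terms. Thus
\begin{equation}\label{e:slack}
\sum_{j\le T}\eta_a(I_j)\le e_x(a)+2T^2D,\qquad\sum_{j\le T}\eta_{a^-}(I^-_j)\le e_x(a^-).
\end{equation}
Call $I_j$, or $I_j^-$, \emph{good} if its slack is less than $\Gamma/2$. Testing the maximum that defines $F^1_x(a-\delta)$ with $\one_{I_j}$ and with $\one_{I_l^-}$ gives
\begin{align*}
\delta m|I_j|&\ge F^1_x(a)-F^1_x(a-\delta)-\eta_a(I_j),\\
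\delta m|I^-_l|&\le F^1_x(a-\delta)-F^1_x(a^-)+\eta_{a^-}(I_l^-).
\end{align*}
So by \eqref{e:gamma} every good $I_j$ contains every good $I_l^-$.

Let $\nu$ be the total number of sets $I_j$ and $I^-_l$ that are not good. If $y$ lies in a good $I^-_l$, then $h(y)\ge T-\nu\ge h^-(y)-\nu$. Otherwise $h^-(y)\le\nu$. In both cases $h^-(y)\le h(y)+\nu$. Lemma~\ref{l:comp}(b) and \eqref{e:slack} now yield
\begin{equation}\label{e:lower}
k^-_x-K_x(uv)\le\nu\le\frac2\Gamma\big(e_x(a)+e_x(a^-)+2T^2D\big).
\end{equation}

\emph{Step 2: the lower bound accounts for almost all new boxes.} Put
$$\mathcal E:=\int_{-L}^L\big(e_x(a)+e_x(a^-)+2T^2D\big)\,dx.$$
Choose $\alpha\in[\alpha_0,\alpha_0+\delta m]$ with $e_\alpha(a^-)\le\mathcal E/(\delta m)$. Define $R_x:=k^-_x$ for $\alpha\le x\le\beta$, and $R_x:=K_x(u)$ otherwise.

The functions $\Phi_x(u)+F^T_x(a^-)$ and $\Phi_x(u)$ are maxima of affine functions of $x$. Their derivatives are $-k_x^-$ and $-K_x(u)$ almost everywhere. Therefore
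\begin{align*}
\int\big(R_x-K_x(u)\big)\,dx&=F^T_\alpha(a^-)-F^T_\beta(a^-)\\
&\ge TF^1_\alpha(a^-)-TF^1_\beta(a^-)-e_\alpha(a^-)\\
&\ge Tam-\Oh(T\delta m)-\frac{\mathcal E}{\delta m},
\end{align*}
where the last step uses Lemma~\ref{l:lln}, \eqref{e:psi} and the Lipschitz property of $\Psi$. On the other hand,
$$\int\big(K_x(uv)-K_x(u)\big)\,dx=|v|\le Tam+TD.$$
Outside $[\alpha,\beta]$ we have $R_x\le K_x(uv)$. Together with \eqref{e:lower} this gives
\begin{align*}
\int|K_x(uv)-R_x|\,dx&=\int\big(K_x(uv)-R_x\big)\,dx+2\int\big(R_x-K_x(uv)\big)_+\,dx\\
&=\Oh\Big(T\delta m+\frac{\mathcal E}{\delta^3m}\Big).
\end{align*}
Neither $R$ nor the right hand side depends on $v$. By \eqref{e:dist} and the triangle inequality, the same bound holds for the supremum in the theorem. Finally, Lemma~\ref{l:defect} gives $\EE\mathcal E=\Oh(T^2Dm)$, and $T^2D/\delta^3=T\delta m$.
\end{proof}

The theorem extends from the boundary of the tableau to its interior. For tableaux $P,P'$ let $\|P-P'\|$ be the sum, over all boxes, of the absolute differences of their entries, where a missing box counts as entry $1$.

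\begin{cor}\label{c:tab}
In model \textup{(P)}, under the assumptions of Theorem~\ref{t:main},
$$\EE\sup_{v,v'\in\VV(a,T,D)}\|P(uv)-P(uv')\|=\Oh\big(T^{5/4}D^{1/4}n^{3/8}\big).$$
\end{cor}
\begin{proof}
Let $w^t$ be the subword of letters at most $t$. The entries of $P(w)$ that are at most $t$ form $P(w^t)$, so
$$\|P(uv)-P(uv')\|=\int_0^1|\sh(u^tv^t)\triangle\sh(u^tv'^t)|\,dt.$$
As before we may assume that $\delta=(TD/m)^{1/4}$ is small. For $t\le\delta$ the integrand is at most $2T(amt+D)=\Oh(T\delta m)$.

For $t>\delta$, the length $n_t$ of $u^t$ is almost certainly $(1+o(1))tn$. Condition on $n_t$ and divide all letters by $t$. We obtain model (P) with $m_t=\sqrt{n_t}\in[D,m]$, and with $(atm/m_t,D)$-regular runs. Theorem~\ref{t:main}, for a slightly larger $\bar b$, bounds the expected supremum of the integrand by $\Oh(T\delta m)$.
\end{proof}

For comparison, $\|P(uv)-P(u)\|=\sum_i(1-v_i)$ is about $\frac12Ta\sqrt n$. So each run moves the average entry by order $n^{-1/2}$, whereas for $n^{1/20-\eps}$ random runs the choice of the letters affects the average entry by only $o(n^{-1/2})$.

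In model (G), rows with parameter $b=q$ have the same law as the rows of $u$. This gives a statement about a matrix with independent, identically distributed entries.

\begin{cor}\label{c:mat}
Let $T\le m$, and let $A$ be an $(m+T)\times m$ matrix of independent geometric entries of ratio $q^2$. Form $A'$ by redrawing the entries of the last $T$ rows, independently, from any fixed distribution on $\{0,1,2,\ldots\}$ that has the same mean and a finite exponential moment. Then the RSK shapes of $A$ and $A'$ satisfy
$$\EE|\sh(A)\triangle\sh(A')|=\Oh\big(T^{5/4}m^{7/8}(\log m)^{1/4}\big),$$
with a constant that depends on $q$ and on the distribution.
\end{cor}
\begin{proof}
Almost certainly the last $T$ rows of both matrices are $\big(q^2/(1-q^2),D_0\big)$-regular. Apply Theorem~\ref{t:main} with $\bar b=q$.
\end{proof}

\begin{rem}
Adding or removing a box alters two adjacent steps of the boundary of a diagram. For $T\le m^{1/10-\eps}$, any fixed pattern of steps therefore occurs at the same places on the boundaries of $\sh(A)$ and $\sh(A')$, with $o(m)$ exceptions in expectation. In particular, the spatially averaged local statistics of $\sh(A')$ are those of a Schur measure, although $A'$ need not be an exactly solvable model.
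\end{rem}

\section{What the shape alone predicts}
Theorem~\ref{t:main} is a statement about the tableau, and it has no analogue for the shape. We show this for a single run. Fix $0<a<1$, let $u$ be as in (P), and let $w$ consist of $r=\lfloor a\sqrt n\rfloor$ further independent uniform letters, in increasing order. We write $\Ent(\cdot\mid\cdot)$ for conditional Shannon entropy.

\begin{thm}\label{t:ent}
There is $\eps>0$ such that, for large $n$ and every diagram $\Lambda$ that is a function of $\sh(u)$,
$$\PP\big(|\sh(uw)\triangle\Lambda|\le\eps\sqrt n\big)\le e^{-\eps\sqrt n}.$$
Moreover,
$$\Ent\big(\sh(uw)\mid\sh(u)\big)\ge\eps\sqrt n,\qquad\Ent\big(\sh(uw)\mid P(u)\big)=\Oh\big(n^{7/16}(\log n)^{5/4}\big).$$
\end{thm}
\begin{proof}
The relative order of $uw$ is uniform among the permutations of $n+r$ elements whose last $r$ entries increase. So $(\sh(u),\sh(uw))=(\lambda,\mu)$ has probability $r!f_\lambda f_\mu/(n+r)!$ whenever $\mu/\lambda$ is a horizontal strip of size $r$.

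A diagram $\mu$ of size $n+r$ has at most $k:=\lfloor\sqrt{2(n+r)}\rfloor$ corners. Hence at most $\binom{r+k-1}{r}\le(r+k)^r/r!$ such strips can be removed from it. Assign to each $\lambda$ a set $\mathcal B(\lambda)$ of at most $B$ diagrams. The Cauchy--Schwarz inequality and $\sum_{|\lambda|=n}f_\lambda^2=n!$ give
\begin{align*}
\PP\big(\sh(uw)\in\mathcal B(\sh(u))\big)^2&\le\Big(\frac{r!}{(n+r)!}\Big)^2\cdot B\,n!\cdot\frac{(r+k)^r}{r!}(n+r)!\\
&\le B\,r!\Big(\frac{r+k}n\Big)^r=B\Big(\frac{a(a+\sqrt2)}e+o(1)\Big)^r.
\end{align*}
Since $1+\sqrt2<e$, there is $\gamma>0$ such that this probability is at most $e^{-\gamma\sqrt n}$ whenever $B\le e^{\gamma\sqrt n}$. Taking for $\mathcal B(\lambda)$ the diagrams of conditional probability at least $e^{-\gamma\sqrt n}$ proves the lower bound on the entropy.

Next, $\lambda_1\le3\sqrt n$ fails with probability $e^{-\Omega(\sqrt n)}$. When it holds, a strip $\mu/\lambda$ is determined by its set of columns, which is a subset of $[1,4\sqrt n]$. If two such $\mu$ are within $\eps\sqrt n$ boxes of $\Lambda$, their sets of columns differ in at most $2\eps\sqrt n$ elements. For small $\eps$ there are fewer than $e^{\gamma\sqrt n}$ such $\mu$. This proves the first claim.

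Finally, fix a regular run $w_0$, say an arithmetic progression. Then $\sh(uw_0)$ is a function of $P(u)$. A diagram at distance $d$ from it is specified by $d$ and by a list of $d$ signed contents, each with $\Oh(n)$ possible values. Thus
$$\Ent(\sh(uw)\mid P(u))=\Oh\big((1+\EE|\sh(uw)\triangle\sh(uw_0)|)\log n\big).$$
As $w$ is almost certainly $(a,D_0)$-regular, Theorem~\ref{t:main} gives the last claim.
\end{proof}

\section{Conclusion}
The Markov chain that describes the growth of a Plancherel diagram under insertion of runs draws its local randomness from the interior of the tableau. The inserted letters act, to leading order, only through their density. Two properties of the tableau were responsible for this. The first is that the exit point of a single subsequence moves strictly with the density, which is the convexity in \eqref{e:psi}. The second is that several exiting subsequences hardly obstruct each other, which we read off from an average of contents.

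We do not expect our exponents to be sharp. The main question left open concerns unsorted letters, that is, the Plancherel growth process itself. We expect that redrawing the last $o(n)$ letters of a random word of length $n$ changes its shape by $o(\sqrt n)$ boxes, but we have not proved this even for $\sqrt n$ letters. Lemmas~\ref{l:exch} and~\ref{l:comp} hold for such suffixes too. What fails is Lemma~\ref{l:runs}: many subsequences then enter the suffix, and their interaction is no longer an error term.

\section{Appendix}
\subsection{Proof of equation \eqref{e:det}}
Write $\HH$ also for the operator $\HH(S)$, and let $\Pi_r$ project onto the span of $e_{-r},\ldots,e_{-1}$. Encode a partition $\lambda$ with at most $r$ rows by the set $\{\lambda_i-i:1\le i\le r\}$.

By the Jacobi--Trudi identity, the maximal minors of $\HH\Pi_r$ are the numbers $s_\lambda(\rho)$, and the corresponding minors of $B_0$ are the numbers $s_{\mu/\lambda}(b)$. The matrix $B_t$ arises from $B_0$ by a diagonal conjugation. This multiplies the latter minor by $e^t$ for each box of $\mu/\lambda$ with content in $J$. By the Cauchy--Binet formula and \eqref{e:schur},
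$$\EE e^{tY}=\lim_{r\to\infty}\frac{\det(\Pi_r\HH^*B_t\HH\Pi_r)}{\det(\Pi_r\HH^*B_0\HH\Pi_r)},$$
the determinants being taken on the range of $\Pi_r$.

The operator $A:=\HH^*B_0\HH$ is multiplication by $|\HH(z)|^2/(1-bz)$, whose real part has a positive lower bound. So the inverses of the compressions $\Pi_rA\Pi_r$ are bounded uniformly in $r$, and converge strongly to the inverse of $\Pi_-A\Pi_-$. Since $B_t-B_0$ has finite rank, we get
$$\EE e^{tY}=\det\big(1+(B_t-B_0)\,\HH\,(\Pi_-A\Pi_-)^{-1}\Pi_-\HH^*\big).$$
If $G$ is holomorphic near the closed unit disc, then $\Pi_-G(S)=\Pi_-G(S)\Pi_-$. Applying this identity and its adjoint to $B_0\HH$, $\HH$ and their inverses yields
$$(\Pi_-A\Pi_-)^{-1}\Pi_-=(\HH^*)^{-1}\Pi_-\HH^{-1}B_0^{-1}.$$
Hence $\EE e^{tY}=\det\big(1+(B_t-B_0)\Pi B_0^{-1}\big)$. It remains to insert $B_t-B_0=B_0\,b(e^t-1)\one_JSB_t$ and to conjugate by $B_0$.\qed

\subsection{Proof of equation \eqref{e:trace}}
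The operator $bSB_0$ is multiplication by $G(\theta):=be^{\i\theta}/(1-be^{\i\theta})$. In both models $U=e^{\i m\varphi(\theta)}$, with a smooth periodic function $\varphi$ that does not depend on $m$ and satisfies $\varphi'=\xi$. Since $\Pi$ projects onto the span of the orthonormal vectors $Ue_l$, $l<0$, we have
$$Q(x):=\sum_{c>x}\langle G\Pi e_c,e_c\rangle=\sum_{k\in\mathbb Z}(k-x-1)_+\,\omega_k,\qquad\omega_k:=\widehat{GU}(k)\,\overline{\widehat U(k)},$$
where hats denote Fourier coefficients. By Parseval's identity,
$$\sum_k\omega_ke^{\i k\tau}=\frac1{2\pi}\int_{-\pi}^\pi G(\theta)\,e^{\i m(\varphi(\theta)-\varphi(\theta-\tau))}\,d\theta.$$
This differs by $\Oh(\min(1,m\tau^2))$ from $\frac1{2\pi}\int G(\theta)e^{\i\tau m\xi(\theta)}d\theta$, which is the Fourier transform of the image $\omega'$ of $G\,d\theta/2\pi$ under $m\xi$. In particular the complex measures $\omega$ and $\omega'$ have the same mass and the same first moment. Using
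$$y_+=\frac y2+\frac1{2\pi}\int_{\mathbb R}\frac{1-\cos\tau y}{\tau^2}\,d\tau,$$
we see that their integrals of $(\,\cdot-x-1)_+$ differ by $\Oh\big(\int\min(\tau^{-2},m)\,d\tau\big)=\Oh(\sqrt m)$. Thus $Q(x)=m\Psi(x/m,a)+\Oh(\sqrt m)$, uniformly in $x$. The trace in \eqref{e:trace} equals $Q(x)-Q(L)$, and $\Psi(L/m,a)=0$.\qed

\subsection{Proof of the estimates \eqref{e:psi}}
Integration by parts gives
$$\Psi(\xi(\phi),a)=\frac1\pi\int_0^\phi\Im\log\frac1{1-be^{\i\theta}}\ |\xi'(\theta)|\,d\theta.$$
Comparing Fourier coefficients in the definition of $\Psi$ shows that $\Psi(\xi(\pi),a)=a$. In both models $|\xi'(\theta)|\asymp\sin\theta$, and the imaginary part above is $\Oh(\sin\theta)$. This proves the first two estimates.

Put $\zeta:=e^{\i\theta}/(1-be^{\i\theta})$. The first two derivatives of the logarithm with respect to $b$ are $\zeta$ and $\zeta^2$. Regarding $a$ as a function of $b$, we have $a'\asymp1$ and $a''/a'=2q/(1-bq)$, where $q$ is to be read as $0$ in (P). Hence
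$$\partial_a^2\Psi(\xi(\phi),a)=\frac2{\pi a'^2}\int_0^\phi\Big(\Re\zeta-\frac q{1-bq}\Big)\,\Im\zeta\ |\xi'(\theta)|\,d\theta.$$
Here $\Im\zeta\asymp\sin\theta$. As $\theta$ goes from $0$ to $\pi$, the quantity
$$\Re\zeta=\frac{\cos\theta-b}{1-2b\cos\theta+b^2}$$
decreases strictly from $1/(1-b)>q/(1-bq)$ to $-1/(1+b)<0$. So the integrand changes sign exactly once, from positive to negative. Uniformly for $b\le\bar b$, it is of exact order $\theta^2$ near $0$ and $-(\pi-\theta)^2$ near $\pi$. The integral over $[0,\pi]$ vanishes, because $\Psi(\xi(\pi),a)=a$ is linear in $a$. The third estimate follows.\qed

\begin{thebibliography}{99}
\bibitem{BhL12} N.~Bhatnagar and N.~Linial. On the Lipschitz constant of the RSK correspondence. \emph{J. Combin. Theory Ser. A} 119:63--82, 2012.

\bibitem{BOO00} A.~Borodin, A.~Okounkov and G.~Olshanski. Asymptotics of Plancherel measures for symmetric groups. \emph{J. Amer. Math. Soc.} 13:481--515, 2000.

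\bibitem{Buf12} A.\,I.~Bufetov. On the Vershik--Kerov conjecture concerning the Shannon--McMillan--Breiman theorem for the Plancherel family of measures on the space of Young diagrams. \emph{Geom. Funct. Anal.} 22:938--975, 2012.

\bibitem{CaG06} E.~Cator and P.~Groeneboom. Second class particles and cube root asymptotics for Hammersley's process. \emph{Ann. Probab.} 34:1273--1295, 2006.

\bibitem{CFP12} I.~Corwin, P.\,L.~Ferrari and S.~P\'ech\'e. Universality of slow decorrelation in KPZ growth. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48:134--150, 2012.

\bibitem{DOV22} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag. The directed landscape. \emph{Acta Math.} 229:201--285, 2022.

\bibitem{Ful26} J.~Fulman. A central limit theorem for the number of steps in the Robinson--Schensted algorithm. arXiv:2612.15835, 2026.

\bibitem{Gou94} I.\,P.~Goulden. A differential operator for symmetric functions and the combinatorics of multiplying transpositions. \emph{Trans. Amer. Math. Soc.} 344:421--440, 1994.

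\bibitem{Gre74} C.~Greene. An extension of Schensted's theorem. \emph{Adv. Math.} 14:254--265, 1974.

\bibitem{Joh00} K.~Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209:437--476, 2000.

\bibitem{MaS23} M.~Marciniak and P.~\'Sniady. Fluctuations of Schensted row insertion. arXiv:2302.03762, 2023.

\bibitem{MoP95} T.~Mountford and B.~Prabhakar. On the weak convergence of departures from an infinite series of $\cdot/M/1$ queues. \emph{Ann. Appl. Probab.} 5:121--127, 1995.

\bibitem{Mur03} K.~Murota. \emph{Discrete Convex Analysis.} SIAM, Philadelphia, 2003.

\bibitem{OkR03} A.~Okounkov and N.~Reshetikhin. Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram. \emph{J. Amer. Math. Soc.} 16:581--603, 2003.

\bibitem{Rom15} D.~Romik. \emph{The Surprising Mathematics of Longest Increasing Subsequences.} Cambridge University Press, New York, 2015.

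\bibitem{RoS15} D.~Romik and P.~\'Sniady. Jeu de taquin dynamics on infinite Young tableaux and second class particles. \emph{Ann. Probab.} 43:682--737, 2015.

\bibitem{RoS16} D.~Romik and P.~\'Sniady. Limit shapes of bumping routes in the Robinson--Schensted correspondence. \emph{Random Structures Algorithms} 48:171--182, 2016.

\bibitem{Sch23} W.~Schachinger. Asymptotics of some Plancherel averages via polynomiality results. \emph{La Matematica} 2:668--691, 2023.

\bibitem{Sjo23} J.~Sj\"ostrand. Monotone subsequences in locally uniform random permutations. \emph{Ann. Probab.} 51:1502--1547, 2023.

\bibitem{Top78} D.\,M.~Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26:305--321, 1978.

\bibitem{VeKe85} A.\,M.~Vershik and S.\,V.~Kerov. Asymptotic behavior of the maximum and generic dimensions of irreducible representations of the symmetric group. \emph{Funktsional. Anal. i Prilozhen.} 19:25--36, 1985.
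\end{thebibliography}
\end{document}
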